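\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ntrop}{N_\Delta^{\partial,\mathrm{trop}}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Real rational curves as syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
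Mikhalkin counted real rational curves through points on the boundary of a toric surface, with signs and according to their quantum index, and found the numerator of a Block--G\"ottsche invariant. For the degrees that occur in wall-crossing, we show that his formula is the Euler characteristic of a free resolution. The resolved module is the cohomology ring of a quiver moduli space. Each real curve gives one generator, whose homological degree is determined by its logarithmic rotation number and whose internal degree is determined by its quantum index. The graded Betti numbers of the ring are therefore lower bounds for numbers of real curves. These bounds contain Mikhalkin's, can be exponentially larger, and have a version for configurations that are not symmetrized.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the number of real solutions to an enumerative problem on toric surfaces. Fix a lattice $N$ with basis $(e_1,e_2)$ and determinant form $\omega$. A \emph{degree} is a family $\Delta=(n_1,\dots,n_m)$ of non-zero vectors of $N$ which span $N_\RR$ and add up to zero. It determines a convex polygon $P_\Delta$ and a toric surface. A rational curve of degree $\Delta$ meets the toric boundary at $m$ points, which satisfy one relation, the Menelaus condition. We fix a generic configuration $\cP=(p_i)$ of real boundary points satisfying it, and ask how many real rational curves pass through $\cP$.

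Since the work of Welschinger \cite{W}, lower bounds in such problems have come from signed counts. Mikhalkin \cite{M} considered the oriented real rational curves that pass through $p_i$ or $-p_i$ for each $i$. The four sign changes of the coordinates act freely on them, and we write $\cS(\cP)$ for the set of orbits. Two numbers are attached to a curve $C\in\cS(\cP)$. The \emph{quantum index} $k(C)\in\frac12\ZZ$ is the signed logarithmic area of the chosen half of $C$, divided by $\pi^2$. The \emph{rotation number} $\Rot(C)\in\ZZ$ is the degree of the logarithmic Gauss map on the real part. We shift them by setting
$$\ell(C)=\Area(P_\Delta)-k(C),\qquad \nu(C)=\frac{m-2+\Rot(C)}{2}.$$
Up to a global sign fixed by conventions, Mikhalkin's refined count is
$$R_\Delta(q)=\sum_{C\in\cS(\cP)}(-1)^{\nu(C)}q^{k(C)}.$$
Let $\Ntrop(q)$ be the count of rational tropical curves of degree $\Delta$ with fixed ends, weighted by the multiplicities of Block and G\"ottsche \cite{BG}.

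\begin{theo}[Mikhalkin \cite{M}]\label{mikhalkin}
One has $R_\Delta(q)=(q^{1/2}-q^{-1/2})^{m-2}\,\Ntrop(q)$. In particular $R_\Delta$ is independent of $\cP$.
\end{theo}

Blomme gave a recursion that computes $\Ntrop$ \cite{B1}, and treated conjugate pairs of boundary points \cite{B2}. Itenberg and Shustin extended the invariance to genus one and two \cite{IS1}, and the quantum index to non-toric situations \cite{IS2}. The invariants in these works are signed counts. They give no information on curves that cancel one another.

The right-hand side of Theorem \ref{mikhalkin} has the shape of the numerator of a Hilbert series in $m-2$ variables, and the left-hand side has the shape of an alternating sum over a free resolution. We show that this is what they are.

Call $\Delta$ \emph{acyclic} if $n_1,\dots,n_{m-1}$ lie in a closed half-plane bounded by a line through the origin. These are the degrees of the Kontsevich--Soibelman wall-crossing formula and of the commutators in the tropical vertex group \cite{GPS,FS}. They include plane curves of any degree with arbitrary contact orders along two lines and a single point on the third. Let $\FF$ be any field, and let $S$ be the polynomial ring over $\FF$, in $m-2$ variables, generated by the differences of indeterminates $\alpha_1,\dots,\alpha_{m-1}$. We put
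\begin{equation}\label{algebra}
H_\Delta=S\Big/\Big(\prod_{\substack{i\in I,\ j\notin I\\ \omega(n_i,n_j)>0}}(\alpha_j-\alpha_i)^{\omega(n_i,n_j)}\ :\ I\text{ positive}\Big).
\end{equation}
Here all indices are less than $m$, and a proper non-empty set $I$ of indices is positive when $\omega(n_m,\sum_{i\in I}n_i)>0$. If this number vanishes, the configuration decides whether $I$ or its complement is positive (Definition \ref{positive}). The algebra $H_\Delta$ is the cohomology ring of a smooth projective toric variety $M_\Delta$, which is a moduli space of quiver representations.

\begin{theo}\label{main}
Let $\Delta$ be acyclic. For every generic real configuration $\cP$, there is a graded free resolution
$$0\to F_{m-2}\to\cdots\to F_1\to F_0\to H_\Delta\to0,\qquad F_p=\bigoplus_{C\in\cS(\cP),\ \nu(C)=p}S(-\ell(C)).$$
The Hilbert series of $H_\Delta$ is $q^{D/2}\Ntrop(q)$, where $D=2\Area(P_\Delta)-m+2$.
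\end{theo}

The configuration is not assumed to be near the tropical limit. Taking Euler characteristics gives Theorem \ref{mikhalkin} for acyclic degrees. A free resolution contains the minimal one, so we also get the following bounds in terms of $\beta_{p,\ell}=\dim\operatorname{Tor}^S_p(H_\Delta,\FF)_\ell$.

\begin{coro}\label{bounds}
At least $\beta_{p,\ell}$ curves of $\cS(\cP)$ have rotation number $2p-m+2$ and quantum index $\Area(P_\Delta)-\ell$. For each $0\leqslant p\leqslant m-2$, at least $\binom{m-2}{p}$ curves have rotation number $2p-m+2$.
\end{coro}

For a given quantum index, the bound $|\sum_p(-1)^p\beta_{p,\ell}|$ provided by Theorem \ref{mikhalkin} is thus replaced by $\sum_p\beta_{p,\ell}$. The invariance of $R_\Delta$ needs the symmetrization $\pm p_i$, as stressed in \cite{B1}. Our inequalities hold for each choice of signs separately.

\begin{theo}\label{unsym}
Let $\Delta$ be acyclic, with primitive vectors. The number of real rational curves of degree $\Delta$ through a generic real configuration $\cP$ is at least $\dim H^*(\RR M_\Delta;L_\cP)$, where $L_\cP$ is a rank one local system over $\QQ$ determined by the signs of the points.
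\end{theo}

The Euler characteristic of this cohomology is $\pm\Ntrop(-1)$, the Welschinger-type count. For example, there are $96$ complex curves $(x(t),y(t))$, with $x,y$ monic of degrees $3$ and $4$, through three generic points of the positive $y$-axis and four of the negative $x$-axis. The signed count shows that $8$ of them are real. Theorem \ref{unsym} shows that at least $28$ are. We also compute all the $\beta_{p,\ell}$ when $n_1,\dots,n_{m-1}$ are pairwise non-parallel (Theorem \ref{explicit}).

Acyclicity is used in an essential way. We prove nothing for other degrees, such as plane curves of degree at least two transverse to all three coordinate lines. We also do not claim that the bounds are always attained, or that the differentials of the resolution are canonical.

Several ingredients are known. The relation between refined tropical counts and Poincar\'e polynomials of quiver moduli is due to Filippini and Stoppa \cite{FS}, following \cite{GPS,RSW}. The equations of our curves have the form of Batyrev's relations in toric quantum cohomology \cite{Ba}, and our Morse functions are the restrictions of Givental's mirror potential \cite{Gi} to the real orthants. Their sublevel sets are described in the spirit of Viro's patchworking. Manschot, Pioline and Sen \cite{MPS} obtained wall-crossing formulas from a related signed count of configurations of points on a line. What we add is the comparison of real curves with syzygies, term by term.

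Section 2 writes the equations of the curves and computes their two indices. Section 3 describes $H_\Delta$ and states a multigraded form of Theorem \ref{main}. Section 4 contains the proofs, and Section 5 the computations.

\section{Real rational curves}

\subsection{The quiver of a degree}

From now on $\Delta$ is acyclic. We write $V=\{1,\dots,m-1\}$, $\omega_{ij}=\omega(n_i,n_j)$ and $n_I=\sum_{i\in I}n_i$. For $\lambda\in\RR^V$ we write $\lambda(I)=\sum_{i\in I}\lambda_i$, and $\RR^V_0$ is the hyperplane $\lambda(V)=0$.

Draw $\omega_{ij}$ arrows from $i\in V$ to $j\in V$ whenever $\omega_{ij}>0$. Let $A$ be the set of arrows, and let $t(a)$ and $h(a)$ be the tail and head of $a\in A$. This quiver is connected, because the $n_i$ span the plane. It has no oriented cycle, because the argument of $n_i$ increases along arrows. Listing the $n_i$ by increasing argument gives $|A|=2\Area(P_\Delta)$. Define
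$$\partial:\RR^A\to\RR^V_0,\qquad(\partial u)_i=\sum_{t(a)=i}u_a-\sum_{h(a)=i}u_a .$$
This map is onto, and its kernel $Z$ has dimension $D$. For $\alpha\in\RR^V/\RR$ put $X_a(\alpha)=\alpha_{h(a)}-\alpha_{t(a)}$. The vectors $X(\alpha)$ form the orthogonal complement of $Z$. Finally let $c=\partial\one$, where $\one=(1,\dots,1)$. Then
$$c(I)=\omega(n_m,n_I).$$

As there is no oriented cycle, some $\alpha^0$ has all $X_a(\alpha^0)>0$. The identity $\sum_a x_aX_a(\alpha^0)=-\langle\partial x,\alpha^0\rangle$ then shows that
\begin{equation}\label{proper}
\text{the restriction of $\partial$ to $\RR^A_{\geqslant0}$ is proper.}
\end{equation}

\subsection{Curves and moments}

We put the $m$th boundary point of a curve at $t=\infty$. An oriented real rational curve with real boundary points is then a map
$$\varphi(t)=\chi\prod_{i\in V}(t-\alpha_i)^{n_i},\qquad\chi\in N\otimes\RR^*,$$
with distinct real $\alpha_i$, up to increasing affine changes of $t$. Its chosen half is the upper half-plane. The position of the $i$th boundary point is recorded by the \emph{moment} $\mu_i$, the value there of the character $\omega(n_i,-)$. Passing through $\pm p_i$ means prescribing $\lambda_i=\log|\mu_i|$. We have
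$$\lambda_i=\omega(n_i,\Log\chi)+\sum_{j\in V}\omega_{ij}\log|\alpha_i-\alpha_j|\quad(i\in V),\qquad\lambda_m=\omega(n_m,\Log\chi).$$
Terms with $\omega_{ij}=0$ are omitted throughout.

Translate the configuration so that $\lambda_m=0$. Then $\Log\chi\in\RR n_m$, and a unique positive rescaling of $t$ makes $\Log\chi=0$. The four remaining values of $\chi$ are exchanged by the sign changes. We are left with the equation
\begin{equation}\label{equation}
\Psi(\alpha):=\partial\big((\log|X_a(\alpha)|)_{a\in A}\big)=\lambda,
\end{equation}
where $\lambda\in\RR^V_0$ and $\alpha\in\RR^V/\RR$ has all $X_a(\alpha)\neq0$.

\begin{defi}
The configuration, or the vector $\lambda$, is \emph{generic} if:
\begin{itemize}
\item[(G1)] no proper non-empty $I\subset V$ has $c(I)=\lambda(I)=0$;
\item[(G2)] if $n_j=rn_i$ with $i\neq j$ in $V$, then $\lambda_j\neq r\lambda_i$;
\item[(G3)] $\lambda$ is a regular value of $\Psi$.
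\end{itemize}
\end{defi}

The first two conditions remove finitely many hyperplanes. The third removes a set of measure zero, by Sard's theorem. By (G2), the coordinates of any solution of \eqref{equation} are pairwise distinct. Hence $\cS(\cP)$ is the set of solutions of \eqref{equation}.

\subsection{Quantum index and rotation number}

To a curve $C$ with parameters $\alpha$ we attach a set of arrows and a quadratic form on $\RR^V/\RR$:
$$B(C)=\{a\in A:X_a(\alpha)<0\},\qquad Q_C(v)=\sum_{a\in A}\frac{X_a(v)^2}{X_a(\alpha)}=\sum_{i<j}\omega_{ij}\frac{(v_j-v_i)^2}{\alpha_j-\alpha_i}.$$
The differential of $\Psi$ is symmetric, with $\langle d\Psi(v),v\rangle=-Q_C(v)$. So (G3) says that all the forms $Q_C$ are non-degenerate. The \emph{index} of a form is its number of negative squares.

\begin{lem}\label{indices}
For $C\in\cS(\cP)$ we have $\ell(C)=|B(C)|$, and $\nu(C)$ is the index of $Q_C$.
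\end{lem}

\begin{proof}
The first statement is Mikhalkin's area formula \cite{M}, whose proof we recall. For $\alpha_i<\alpha_j$ we have
$$d\log|t-\alpha_i|\wedge d\log|t-\alpha_j|=d\arg(t-\alpha_i)\wedge d\arg(t-\alpha_j).$$
The two arguments map the upper half-plane diffeomorphically, preserving orientation, onto a triangle of area $\pi^2/2$. Therefore
\begin{equation}\label{area}
k(C)=\frac12\sum_{\alpha_i<\alpha_j}\omega_{ij}=\frac{|A|}{2}-|B(C)|.
\end{equation}

For the second statement, put $g_i(t)=1/(t-\alpha_i)$. The logarithmic Gauss map is the direction of
$$\gamma(t)=\sum_{i\in V}g_i(t)n_i=\frac{\gamma_1(t)e_1+\gamma_2(t)e_2}{\prod_i(t-\alpha_i)} .$$
Since $n_V\neq0$, the larger of the degrees of the polynomials $\gamma_1,\gamma_2$ is $m-2$. Expanding gives
$$\frac{\omega(\gamma(s),\gamma(t))}{s-t}=\sum_{i<j}\frac{\omega_{ij}}{\alpha_j-\alpha_i}\,(g_j-g_i)(s)\,(g_j-g_i)(t).$$
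The map $w\mapsto\prod_i(t-\alpha_i)\sum_j w_jg_j(t)$ identifies $\RR^V_0$ with the polynomials of degree at most $m-3$. The formula thus identifies $Q_C$ with the B\'ezoutian $(\gamma_1(s)\gamma_2(t)-\gamma_1(t)\gamma_2(s))/(s-t)$. By the Hermite--Hurwitz theorem \cite{KN}, the signature of the B\'ezoutian is the degree of $\gamma_1/\gamma_2:\RR P^1\to\RR P^1$. This ratio increases when the direction of $\gamma$ turns clockwise. So $Q_C$, which has rank $m-2$, has signature $-\Rot(C)$ and index $\nu(C)$.
\end{proof}

\section{Definition of the algebra and Morse inequalities}

\subsection{The flow polytope}

\begin{defi}\label{positive}
A proper non-empty set $I\subset V$ is \emph{positive} if $c(I)>0$, or if $c(I)=0$ and $\lambda(I)<0$. The \emph{chamber} of $\lambda$ is the open convex cone of vectors that satisfy (G1) and define the same positive sets.
\end{defi}

Put $\theta=\tau c-\lambda$ with $\tau$ large. For proper non-empty $I$ we have $\theta(I)\neq0$, and $\theta(I)>0$ exactly when $I$ is positive. Consider
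$$\Pi=\{x\in\RR^A_{\geqslant0}:\partial x=\theta\},\qquad K=\{F\subset A:\text{ some }x\in\Pi\text{ vanishes on }F\}.$$
The set $\Pi$ contains $\tau\one-u$ if $\partial u=\lambda$ and $\tau$ is large. It is a polytope by \eqref{proper}. We view $K$ as a simplicial complex on $A$, where some elements of $A$ may fail to be vertices.

Let $\Out(I)$ be the set of arrows leaving $I$. By Gale's theorem \cite{Ga}, a non-negative solution of $\partial x=\theta$ vanishing on $F$ exists if and only if there is no $I$ with $\theta(I)>0$ and $\Out(I)\subset F$. Hence
\begin{equation}\label{faces}
F\in K\iff F\text{ contains no set }\Out(I)\text{ with $I$ positive.}
\end{equation}
In particular $K$ depends only on the chamber.

The support of a vertex of $\Pi$ is a forest. It is a spanning tree, since no $\theta(I)$ vanishes. The $D$ coordinates outside a spanning tree are integral coordinates on $Z$. So $\Pi$ is a simple polytope of dimension $D$ with unimodular normal fan, and $K$ is the boundary complex of its dual. We define $M_\Delta$ to be the corresponding smooth projective toric variety. It is the moduli space of stable representations of the quiver with dimension vector $(1,\dots,1)$ and stability given by $\theta$ \cite{Hi}.

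\subsection{Betti numbers}

By \eqref{faces}, the Stanley--Reisner ring of $K$ is
$$\FF[K]=\FF[x_a:a\in A]\Big/\Big(\prod_{a\in\Out(I)}x_a:I\text{ positive}\Big).$$
It is Cohen--Macaulay of dimension $D$, because $K$ is a sphere \cite[Ch.~II]{St}. Dividing by the $D$ linear forms given by a basis of $Z\cap\ZZ^A$ amounts to substituting $x_a=X_a(\alpha)$. The quotient is the algebra $H_\Delta$ of \eqref{algebra}, and this is the Danilov--Jurkiewicz presentation of $H^*(M_\Delta;\FF)$.

The quotient is finite-dimensional, so the $D$ linear forms are a regular sequence on $\FF[K]$. Consequently $\FF[K]$ over $\FF[x_a]$ and $H_\Delta$ over $S$ have the same graded Betti numbers. Let $K_B$ be the complex of faces of $K$ contained in $B\subset A$. Hochster's formula \cite{Ho} gives
\begin{equation}\label{hochster}
\beta_{p,\ell}=\sum_{|B|=\ell}\beta_{p,B},\qquad\beta_{p,B}=\dim\widetilde H_{|B|-p-1}(K_B;\FF).
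\end{equation}
As usual, the empty space has $\widetilde H_{-1}=\FF$. These numbers vanish unless $0\leqslant p\leqslant m-2$.

\begin{rem}
The relations of $H_\Delta$ come from the complex enumerative problem. Multiplying the moment equations over $i\in I$ gives
$$\prod_{a\in\Out(I)}X_a=\text{const}\cdot\prod_{a\in\Out(V\setminus I)}X_a .$$
When $c(I)>0$, the left-hand side is the part of highest degree.
\end{rem}

\subsection{Statement of the inequalities}

\begin{theo}\label{morse}
For generic $\cP$ the set $\cS(\cP)$ is finite, and for every $B\subset A$ there is a polynomial $E_B$ with non-negative integer coefficients such that
$$\sum_{C\in\cS(\cP),\ B(C)=B}s^{\nu(C)}=\sum_p\beta_{p,B}\,s^p+(1+s)E_B(s).$$
\end{theo}

\section{Proof of the main results}

\subsection{Curves as critical points}

Fix $B\subset A$. Let $\epsilon_a=-1$ for $a\in B$ and $\epsilon_a=1$ otherwise. For $w\in\RR^A$ define
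$$f_w:Z\to\RR,\qquad f_w(z)=\sum_{a\in A}\epsilon_ae^{u_a},\quad\text{where }u=w+z.$$

\begin{lem}\label{critical}
Let $\partial w=\lambda$ be generic. The critical points of $f_w$ are in bijection with the curves $C\in\cS(\cP)$ such that $B(C)=B$. They are non-degenerate, and the Morse index at $C$ is $|B|-\nu(C)$.
\end{lem}

\begin{proof}
The gradient of $f_w$ is the orthogonal projection of $(\epsilon_ae^{u_a})_a$ to $Z$. It vanishes exactly when this vector equals $X(\alpha)$ for some $\alpha$. The condition $\partial u=\lambda$ is then equation \eqref{equation}. This is the bijection.

The Hessian is the restriction to $Z$ of the form $\sum_a X_a(\alpha)z_a^2$ on $\RR^A$, which is non-degenerate of index $|B|$. The orthogonal of $Z$ for this form consists of the vectors $(X_a(v)/X_a(\alpha))_a$, and on it the form equals $Q_C(v)$. As $Q_C$ is non-degenerate, so is the Hessian, and their indices add up to $|B|$. We conclude by Lemma \ref{indices}.
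\end{proof}

The next estimate controls $f_w$ at infinity. Let $W\subset\RR^A$ be the preimage under $\partial$ of the chamber of $\lambda$. It is an open convex cone.

\begin{lem}\label{estimate}
For each compact set $W_0\subset W$ there are $\kappa>0$ and $\rho$ such that, for $w\in W_0$ and $z\in Z$,
$$\max_a u_a\geqslant\rho\quad\Longrightarrow\quad|\nabla f_w(z)|\geqslant\kappa\,e^{\max_a u_a}.$$
\end{lem}

\begin{proof}
Otherwise there is a sequence of pairs $(w,z)$ along which $r=\max_a u_a$ tends to $+\infty$ and $e^{-r}\nabla f_w$ tends to $0$. Passing to a subsequence, $w$ tends to some $w^*\in W_0$, and $e^{-r}(\epsilon_ae^{u_a})_a$ tends to a non-zero vector orthogonal to $Z$. Write this limit as $X(\alpha)$.

The level sets of $\alpha$ split $V$ into at least two blocks. Let $\alpha_I$ be the value on the block $I$. An arrow joining different blocks $I$ and $J$ has $u_a=r+\log|\alpha_I-\alpha_J|+o(1)$. Arrows inside $I$ do not contribute to $(\partial u)(I)$. Hence
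$$(\partial w)(I)=c(I)\,r+\sum_{J\neq I}\omega(n_I,n_J)\log|\alpha_I-\alpha_J|+o(1).$$
The left-hand side is bounded, so $c(I)=0$ for every block. This means that every $n_I$ is a multiple of $n_m$. Then every $\omega(n_I,n_J)$ vanishes, and we get $(\partial w^*)(I)=0$. This contradicts (G1).
\end{proof}

By \eqref{proper}, the set of $z$ with $\max_a u_a\leqslant\rho$ is compact. So $|\nabla f_w|$ is bounded away from zero outside a compact set. Thus $f_w$ satisfies the Palais--Smale condition, and it has finitely many critical points when $\partial w$ is generic.

\subsection{Sublevel sets}

For $\tau\in\RR$ put $Y(w)=\{z\in Z:f_w(z)\leqslant-e^\tau\}$.

\begin{lem}\label{isotopy}
Let $w,w'\in W$ and let $\tau$ be large. Then $Y(w)$ and $Y(w')$ are homeomorphic. If $w'-w$ is a positive multiple of the indicator vector $\one_B$, the inclusion $Y(w)\subset Y(w')$ is a homotopy equivalence.
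\end{lem}

\begin{proof}
Let $f_s$, $0\leqslant s\leqslant1$, be the functions attached to the points of the segment $[w,w']$, and apply Lemma \ref{estimate} to this segment. Where $f_s<-|A|e^\rho$ we have $\max_a u_a>\rho$. Moreover $|df_s/ds|$ is at most a constant times $e^{\max_a u_a}$. So on this region the time-dependent vector field
$$-\frac{df_s}{ds}\,\frac{\nabla f_s}{|\nabla f_s|^2}$$
is bounded. The value of $f_s$ is constant along its trajectories, which therefore exist for all $s\in[0,1]$. If $e^\tau>|A|e^\rho$, the flow carries $Y(w)$ onto $\{f_s\leqslant-e^\tau\}$. In the second case these sets increase with $s$, so the inclusion is homotopic in $Y(w')$ to the homeomorphism at $s=1$.
\end{proof}

\begin{prop}\label{sublevel}
For $w\in W$ and $\tau$ large, $Y(w)$ has the homology of $K_B$.
\end{prop}

\begin{proof}
We compare $Y(w)$ with its tropical analogue
$$T(w)=\bigcup_{a\in B}T_a(w),\qquad T_a(w)=\{z\in Z:u_a\geqslant\tau\text{ and }u_a\geqslant u_b\text{ for all }b\in A\}.$$
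Each $T_a(w)$ is a convex polyhedron. Let $F\subset B$ be non-empty. Writing $\tau'=\max_a u_a$ and $x=\tau'\one-u$, we see that the $T_a(w)$ with $a\in F$ have a common point if and only if there are $\tau'\geqslant\tau$ and $x\geqslant0$, vanishing on $F$, with $\partial x=\tau'c-\partial w$. For large $\tau$ this means $F\in K$, by Gale's theorem and \eqref{faces}. So the nerve of the cover is $K_B$, and $T(w)$ has the homology of $K_B$.

Suppose that $w'\in W$ and that $w'-w$ is a positive multiple of $\one_B$. Then $T_a(w)\subset T_a(w')$ for each $a\in B$. The two covers have the same nerve, and their non-empty intersections are convex. By Mayer--Vietoris, the inclusion $T(w)\subset T(w')$ is an isomorphism on homology.

Now put $b=\log(|A|+1)\,\one_B$. Comparing a sum of exponentials with its largest term gives, for every $w$,
$$Y(w)\subset T(w+b),\qquad T(w)\subset Y(w+b).$$
By Lemma \ref{isotopy} we may replace $w$ by a large multiple of itself, and so assume that $w+b$, $w+2b$ and $w+3b$ lie in $W$. In the chain
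$$Y(w)\subset T(w+b)\subset Y(w+2b)\subset T(w+3b),$$
both composites of two consecutive inclusions are isomorphisms on homology. Hence all three inclusions are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
Choose $w$ with $\partial w=\lambda$, and take $\tau$ so large that $-e^\tau$ is below all critical values of $f_w$. The Morse inequalities hold under the Palais--Smale condition \cite{P}. They state that
$$\sum_{\text{critical points}}s^{\mathrm{index}}-\sum_j\dim H_j(Z,Y(w);\FF)\,s^j$$
is $1+s$ times a polynomial with non-negative integer coefficients. Since $Z$ is contractible, Proposition \ref{sublevel} gives $H_j(Z,Y(w))=\widetilde H_{j-1}(K_B)$. By \eqref{hochster} this space has dimension $\beta_{|B|-j,B}$. Replace $s$ by $1/s$, multiply by $s^{|B|}$, and apply Lemma \ref{critical}. Both sums in the statement have exponents between $0$ and $m-2$, so $E_B$ is a polynomial of degree at most $m-3$.
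\end{proof}

\subsection{The resolution and its Hilbert series}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the minimal free resolution of $H_\Delta$. For each $B$ and $p$, add copies of the exact complex $S(-|B|)\xrightarrow{\ 1\ }S(-|B|)$ in homological degrees $p+1$ and $p$, as many as the coefficient of $s^p$ in $E_B$. By Theorem \ref{morse} and Lemma \ref{indices}, the resulting resolution has the stated terms.

It follows that the Hilbert series of $H_\Delta$ is $q^{|A|/2}R_\Delta(q^{-1})/(1-q)^{m-2}$. The last assertion is now equivalent to the formula of Theorem \ref{mikhalkin}. We include a proof of that formula along Mikhalkin's lines, in order to cover non-primitive vectors. Since $H_\Delta$ depends only on the chamber, one generic $\lambda$ in each chamber suffices.

Fix an order of the $\alpha_i$, and relabel so that $\alpha_1<\dots<\alpha_{m-1}$. Put $\eta_r=\log(\alpha_{r+1}-\alpha_r)$. Equation \eqref{equation} becomes
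$$\Phi_r(\eta):=\sum_{i\leqslant r<j}\omega_{ij}\log(\alpha_j-\alpha_i)=\lambda_1+\dots+\lambda_r\qquad(1\leqslant r\leqslant m-2).$$
In the variables $e^{\eta_r}$ the Jacobian matrix of $\Phi$ is the matrix of $Q_C$. Its determinant therefore has sign $(-1)^{\nu(C)}$. Replacing $\log(\alpha_j-\alpha_i)$ by $\max(\eta_i,\dots,\eta_{j-1})$ gives a piecewise linear map $\Phi^{\mathrm{trop}}$ at bounded distance from $\Phi$.

The space of $\eta$ is a union of cones indexed by planar rooted binary trees with leaves $1,\dots,m-1$. The coordinate $\eta_r$ is attached to the vertex where the leaves $r$ and $r+1$ join, and the cone is defined by asking the coordinates to increase toward the root. On this cone $\Phi^{\mathrm{trop}}$ is linear. Let $I_v=\{l,\dots,r\}$ and $J_v$ be the leaves of the left and right branches at a vertex $v$. Then $\Phi^{\mathrm{trop}}_r-\Phi^{\mathrm{trop}}_{l-1}$ equals $\omega(n_{I_v},n_{J_v})\eta_v$ plus terms from ancestors of $v$. Here $\Phi^{\mathrm{trop}}_0=0$, and $l-1$ labels an ancestor of $v$ if $l>1$. So the determinant is $\prod_v\omega(n_{I_v},n_{J_v})$.

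Send the vertex $v$ to $-\sum_{j\in V}\eta_{v\wedge j}\,n_j$, where $v\wedge j$ is the first common vertex of the paths from $v$ and from the leaf $j$ to the root. An edge with leaf set $I$ then has slope $n_I$. We obtain a tropical curve of degree $\Delta$, whose $i$th end has moment $-\sum_j\omega_{ij}\eta_{i\wedge j}$ and whose last end has moment $0$. Every tropical curve with last moment $0$ and with this planar tree arises from exactly one $\eta$.

Take $\lambda$ to be a large multiple of a tropically generic vector, slightly perturbed to be generic. The preimage under $\Phi^{\mathrm{trop}}$ of a ball of fixed radius about the target point is then a disjoint union of ellipsoids, one inside each cone that contains a solution. Choose the radius larger than $\sup|\Phi-\Phi^{\mathrm{trop}}|$. All solutions for $\Phi$ lie in these ellipsoids, and on each of them $\Phi$ and $\Phi^{\mathrm{trop}}$ have the same local degree. By \eqref{area}, the quantum index is $\frac12\sum_v\omega(n_{I_v},n_{J_v})$.

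Finally we sum over all orders. Each tropical curve appears with its $2^{m-2}$ planar structures, and contributes
$$\prod_v\big(q^{m_v/2}-q^{-m_v/2}\big),\qquad m_v=|\omega(n_{I_v},n_{J_v})| .$$
This is its Block--G\"ottsche multiplicity times $(q^{1/2}-q^{-1/2})^{m-2}$. The sum of these multiplicities is $\Ntrop$ for any generic moments \cite{B1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounds}]
Only the binomial bound remains. Localize the minimal resolution of $\FF[K]$ at a minimal prime of this reduced ring. The result is a free resolution of the residue field of a regular local ring of dimension $m-2$. Its ranks are at least those of the Koszul complex.
\end{proof}

\subsection{Removing the symmetrization}

\begin{proof}[Proof of Theorem \ref{unsym}]
Since $n_m$ is primitive, we can translate the configuration so that $\mu_m=1$. A unique rescaling of $t$, now of either sign, makes $\chi=1$. Unoriented real curves through $\cP$ thus correspond to the solutions $\alpha\in\RR^V/\RR$ of
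$$\prod_{j\in V}(\alpha_i-\alpha_j)^{\omega_{ij}}=\mu_i\qquad(i\in V).$$
Define $\varepsilon\in(\ZZ/2)^V$ by $\operatorname{sign}\mu_i=(-1)^{\varepsilon_i+|\Out(\{i\})|}$. The solutions are the curves $C\in\cS(\cP)$ with $\partial\one_{B(C)}\equiv\varepsilon\pmod2$. By Theorem \ref{morse} with $\FF=\QQ$, their number is at least
\begin{equation}\label{sum}
\sum_{B\,:\,\partial\one_B\equiv\varepsilon}\dim\widetilde H_*(K_B;\QQ).
\end{equation}

We identify this sum by the argument that computes the cohomology of real toric varieties \cite{ST,CP}. The group $\{\pm1\}^A$ acts on $\mathcal Z=\{y\in\RR^A:(y_a^2)_a\in\Pi\}$. A cell of $\mathcal Z$ is a face of $\Pi$ together with signs for the coordinates that do not vanish on it. The part of the cellular complex on which the group acts by the character indexed by $B$ is therefore the complex of the pair $(\Pi,\Pi_B)$, where $\Pi_B$ is the union of the facets $x_a=0$, $a\in B$. These facets have nerve $K_B$, so
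\begin{equation}\label{pair}
H_j(\Pi,\Pi_B)=\widetilde H_{j-1}(K_B).
\end{equation}
The group $\{\pm1\}^V/\{\pm1\}$ acts freely on $\mathcal Z$ by $y_a\mapsto g_{t(a)}g_{h(a)}y_a$, with quotient $\RR M_\Delta$. The character indexed by $B$ restricts to the one indexed by $\partial\one_B$. Hence \eqref{sum} equals $\dim H^*(\RR M_\Delta;L_\cP)$, where $L_\cP$ is the local system of the character $\varepsilon$.
\end{proof}

The Euler characteristic of any rank one local system is $\chi(\RR M_\Delta)$. For a smooth projective toric variety this is the value at $q=-1$ of the Hilbert series of the cohomology ring, here $\pm\Ntrop(-1)$.

\section{Computations}

\subsection{Explicit Betti numbers}

Consider an order on $V$, and label the vectors accordingly. Let $B$ be the set of arrows that point backwards. Suppose that no two consecutive vectors are parallel. Call the order \emph{oscillating} if, for all $1\leqslant r\leqslant m-2$,
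$$\omega(n_r,n_{r+1})>0\iff\{1,\dots,r\}\text{ is positive.}$$
Geometrically, the broken line with edges $n_1,\dots,n_{m-1}$ turns left at the vertices lying to the right of the line through its endpoints, and turns right at those lying to the left.

\begin{theo}\label{explicit}
For such an order, $\beta_{p,B}=1$ if the order is oscillating and has $p$ right turns. Otherwise $\beta_{p,B}=0$.
\end{theo}

So an oscillating order with $p$ right turns is the order of the boundary points on some curve of $\cS(\cP)$ with rotation number $2p-m+2$. By Theorem \ref{morse}, $\beta_{p,B}$ vanishes unless $B$ comes from an order. When $n_1,\dots,n_{m-1}$ are pairwise non-parallel, the theorem therefore gives all the Betti numbers. Their alternating sum has the form of the formulas of Reineke \cite{R} and of \cite{MPS}, and each of its terms now forces a real curve.

\begin{proof}
We use the Fourier--Sato transform $\mathcal F\mapsto\mathcal F^\wedge$ of conic sheaves on a real vector space of dimension $d$ \cite[\S3.7]{KS}. Its stalk at $\xi$ is $R\Gamma_c(\{\langle\cdot,\xi\rangle\leqslant0\};\mathcal F)$. It commutes with external products, and it turns the proper direct image by a linear map into the inverse image by the transpose. The stalk of $\mathcal F^{\wedge\wedge}$ at $-x$ is $\mathcal F_x[-d]$. In dimension one,
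\begin{equation}\label{dimone}
\FF_{[0,\infty)}^\wedge=\FF_{(0,\infty)},\qquad\FF_{(0,\infty)}^\wedge=\FF_{(-\infty,0]}[-1].
\end{equation}

Let $\mathcal F$ be the constant sheaf on the set of $x\in\RR^A_{\geqslant0}$ with $x_a>0$ for all $a\in B$, extended by zero. The stalk of $R\partial_!\mathcal F$ at $\theta$ computes $H^*(\Pi,\Pi_B)$. The transpose of $\partial$ is $-X$. So, after the substitution $\alpha\mapsto-\alpha$, the transform of $R\partial_!\mathcal F$ is $\FF_\Gamma[-|B|]$, where
$$\Gamma=\{\alpha:X_a(\alpha)>0\text{ for }a\notin B,\ X_a(\alpha)\leqslant0\text{ for }a\in B\}.$$
Inversion and \eqref{pair} give
$$\beta_{p,B}=\dim H_c^{m-2-p}\big(\Gamma\cap\{\langle\theta,\alpha\rangle\leqslant0\}\big).$$

Put $y_r=\alpha_{r+1}-\alpha_r$. The arrows between consecutive indices impose $y_r>0$ at left turns and $y_r\geqslant0$ at right turns. These conditions imply all the others, because a forward arrow spans at least one left turn. Thus $\Gamma$ is a product of half-lines. Moreover $\langle\theta,\alpha\rangle=-\sum_r\theta(\{1,\dots,r\})\,y_r$.

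The last cohomology group is therefore a stalk of the transform of an external product. By \eqref{dimone}, it vanishes unless $\theta(\{1,\dots,r\})$ is positive at each left turn and negative at each right turn. In that case it has dimension one, in degree equal to the number of left turns.
\end{proof}

\subsection{Examples}

Exponents in a degree denote repeated vectors.

\paragraph{Cubics.}
Take $\Delta=(e_1^3,e_2^3,-3e_1-3e_2)$. The arrows are the entries of a $3\times3$ matrix. There are nine sets $I$ made of one $e_1$ and one $e_2$, and they have $c(I)=0$. For each of them, either $I$ or its complement is positive and gives a quadratic monomial. There is no other relation of degree at most two. As $S$ has five variables, the Hilbert function begins $1,5,6$. By symmetry it is $1,5,6,5,1$, in agreement with the value of $N_3^{\partial,\mathrm{trop}}(3)$ found in \cite{B1}.

\paragraph{Polynomial quartics.}
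Take $\Delta=(e_1^3,e_2^4,-3e_1-4e_2)$. All vectors are primitive and there is a single chamber. The arrows are the entries of a $3\times4$ matrix. The relations of $\FF[K]$ are the products over its submatrices of sizes $1\times3$, $3\times1$ and $2\times2$. Thus $\beta_{1,3}=16$ and $\beta_{1,4}=18$. The Hilbert function is $1,6,21,40,21,6,1$, with sum $96$, and
$$R_\Delta=q^6-16q^3-9q^2+144q-240+144q^{-1}-9q^{-2}-16q^{-3}+q^{-6}.$$
If $B$ is one of the three rows, then $K_B$ is the complete graph on four vertices, so $\beta_{2,B}=3$. Hence at least $18+9=27$ curves of $\cS(\cP)$ have quantum index $2$, whereas $R_\Delta$ detects $9$.

Now put the three points on the positive $y$-axis and the four points on the negative $x$-axis. The sets $B$ in \eqref{sum} include the three rows and $A$ itself. They contribute $9$ to $H^2$ and $1$ to $H^6$. The Euler characteristic is $1-6+21-40+21-6+1=-8$, so the odd cohomology has dimension at least $18$. This gives the $28$ real curves announced in the introduction.

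\paragraph{An exponential gap.}
Take $\Delta=(e_1^r,(2e_1)^r,e_2,-3re_1-e_2)$. The algebra $H_\Delta$ is a complete intersection of $r$ linear forms and $r$ quadrics, so its Betti numbers add up to $4^r$. Equation \eqref{equation} fixes the distances from $2r$ of the $\alpha_i$ to the remaining one. It has exactly $4^r$ solutions, and our bound is attained. On the other hand, $R_\Delta$ equals $(1-q)^r(1-q^2)^r$ up to a monomial. On the unit circle $|(1-q)(1-q^2)|\leqslant16/(3\sqrt3)<3.08$. By the Parseval and Cauchy--Schwarz inequalities, the absolute values of the coefficients of $R_\Delta$ add up to at most $\sqrt{3r+1}\cdot3.08^r$.

\begin{thebibliography}{99}

\bibitem{Ba} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).

\bibitem{BG} F. Block, L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016).

\bibitem{B1} T. Blomme, \emph{A Caporaso--Harris type formula for relative refined invariants}, arXiv preprint (2019).

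\bibitem{B2} T. Blomme, \emph{Refined count of oriented real rational curves}, J. Algebraic Geom. 33 (2024).

\bibitem{CP} S. Choi, H. Park, \emph{On the cohomology and their torsions of real toric objects}, Forum Math. 29 (2017).

\bibitem{FS} S. A. Filippini, J. Stoppa, \emph{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. 151 (2015).

\bibitem{Ga} D. Gale, \emph{A theorem on flows in networks}, Pacific J. Math. 7 (1957).

\bibitem{Gi} A. Givental, \emph{Homological geometry and mirror symmetry}, Proceedings of the ICM (Z\"urich, 1994).

\bibitem{GPS} M. Gross, R. Pandharipande, B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).

\bibitem{Hi} L. Hille, \emph{Toric quiver varieties}, in Algebras and modules II, CMS Conf. Proc. 24 (1998).

\bibitem{Ho} M. Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in Ring theory II, Dekker (1977).

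\bibitem{IS1} I. Itenberg, E. Shustin, \emph{Real enumerative invariants relative to the toric boundary and their refinement}, arXiv preprint.

\bibitem{IS2} I. Itenberg, E. Shustin, \emph{Quantum index, Arnold--Rokhlin surfaces, and real enumerative geometry}, arXiv:2607.21251.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer (1990).

\bibitem{KN} M. Krein, M. Naimark, \emph{The method of symmetric and Hermitian forms in the theory of the separation of the roots of algebraic equations}, Linear and Multilinear Algebra 10 (1981).

\bibitem{MPS} J. Manschot, B. Pioline, A. Sen, \emph{Wall-crossing from Boltzmann black hole halos}, J. High Energy Phys. (2011).

\bibitem{M} G. Mikhalkin, \emph{Quantum indices and refined enumeration of real plane curves}, Acta Math. 219 (2017).

\bibitem{P} R. Palais, \emph{Morse theory on Hilbert manifolds}, Topology 2 (1963).

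\bibitem{R} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem{RSW} M. Reineke, J. Stoppa, T. Weist, \emph{MPS degeneration formula for quiver moduli and refined GW/Kronecker correspondence}, Geom. Topol. 16 (2012).

\bibitem{St} R. Stanley, \emph{Combinatorics and commutative algebra}, 2nd ed., Birkh\"auser (1996).

\bibitem{ST} A. Suciu, A. Trevisan, \emph{Real toric varieties and abelian covers of generalized Davis--Januszkiewicz spaces}, preprint (2012).

\bibitem{W} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005).

\end{thebibliography}

\end{document}
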